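\documentclass{article}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\setlist[enumerate]{nosep,label=\textit{\roman*})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sine}{\mathrm{sine}_\beta}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Sharp range and rate of the hard edge to bulk transition in $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

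\begin{abstract}
For a fixed parameter $a$, the stochastic Bessel operator near a high energy $E$ is known to converge to the stochastic sine operator as a canonical system. We let $a$ vary and show that the transition occurs if and only if $(E-a^2/4)/(1+|a|)^{4/3}\to\infty$, with estimates uniform in $a$. For fixed $a$ we determine its speed. On a bounded window, the total variation distance between the laws of the spectral measures has order exactly $E^{-1/\beta}$ if $\beta>2$, and equals $E^{-1/2+o(1)}$ if $\beta\le2$. Along the way we prove the conjectured law of the spectral weights of the Bessel operator, and show that for $\beta>2$ the leading oscillation of its mean counting function never vanishes.
\end{abstract}

\section{Introduction}

The $\beta$-ensembles are the particle systems with joint density proportional to
\[
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_je^{-V(\lambda_j)},\qquad\beta>0 .
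\]
Their local limits are the spectra of the stochastic Airy operator at a soft edge \cite{RRV}, the stochastic Bessel operator at a hard edge \cite{RR}, and the stochastic sine operator in the bulk \cite{VV}. Painchaud \cite{P} proved that the Bessel operator converges at high energy to the sine operator, in the sense of coefficient matrices, Weyl--Titchmarsh functions and spectral measures of canonical systems. There the hard edge parameter is fixed and no rate is given. This paper determines the range of parameters in which the transition holds, and how fast it happens.

\paragraph{Bessel and sine operators.}
Fix $\beta>0$. For $a>-1$ and a standard Brownian motion $B$, the Bessel operator is
\[
\G_af=-\frac1{w_a}(p_af')',\qquad p_a(t)=e^{-at-\frac2{\sqrt\beta}B(t)},\qquad w_a(t)=e^{-t}p_a(t),
\]
on $(0,\infty)$, with conditions $f(0)=0$ and $p_af'(\infty)=0$. Its eigenvalues are $0<\lambda_1<\lambda_2<\cdots$. For $E>a^2/4$ put
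\begin{equation}\label{Omega}
\kappa=\sqrt{E-a^2/4},\qquad\Omega=\frac{4\kappa^3}E,\qquad\G_{a,E}=\frac{2\kappa}E(\G_a-E),
\end{equation}
and put $\Omega=0$ otherwise. The number $\Omega$ is comparable to the semiclassical count of eigenvalues below $E$. It diverges if and only if $(E-a^2/4)/(1+|a|)^{4/3}$ does.

Let $Z$ be a complex Brownian motion with independent standard real and imaginary parts. Let $\mathcal B$ solve $\mathrm d\mathcal B=\frac2{\sqrt\beta}\Im\mathcal B\dd Z$ with $\mathcal B(0)=i$. The sine operator is the Dirac operator on $[0,1)$ with coefficient matrix
\[
R(\tau)=\frac1{2\Im\mathcal B}\begin{pmatrix}1&-\Re\mathcal B\\-\Re\mathcal B&|\mathcal B|^2\end{pmatrix}\bigl(-\log(1-\tau)\bigr),
\]
and with boundary directions $(1,0)$ on the left and, if $\beta>2$, $(\mathcal B(\infty),1)$ on the right. Its spectrum is the $\sine$ process, which has intensity $1/2\pi$.

\paragraph{Canonical system representation.}
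A coefficient matrix $H$ defines the system $Ju'=-zHu$, where $J=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$. Its transfer matrix $T_H(\cdot,z)$ is the solution started from $I_2$. Its Weyl--Titchmarsh function is $m_H(z)=u_1(0)/u_2(0)$, where $u$ is the solution admissible at the right endpoint. The measure in the Herglotz representation of $m_H$ is the spectral measure.

Let $h_1,h_2$ solve $\G_ah=Eh$ with $(h_1,h_1')(0)=(0,\kappa)$ and $(h_2,h_2')(0)=(1,a/2)$. Variation of constants turns $\G_{a,E}f=zf$ into a canonical system with
\[
G=\frac{Ew_a}{2\kappa^2}\begin{pmatrix}h_1^2&h_1h_2\\h_1h_2&h_2^2\end{pmatrix},\qquad m_G(z)=\frac1\kappa\Bigl(\frac{f'(0)}{f(0)}-\frac a2\Bigr),
\]
where $f$ satisfies the condition at infinity. We compare $R$ with
\[
\tilde G=\eta'\,(G\circ\eta),\qquad\eta(\tau)=-\log\frac{\kappa^2(1-\tau)^2+a^2/4}E,\qquad0\le\tau<1 .
\]
For fixed $a$ and large $E$, these normalizations agree asymptotically with those of \cite{P}.

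\paragraph{Main results.}
We begin with the coefficient and transfer matrices. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\PP)$.

\begin{theorem}\label{T1}
Let $b\in(0,1)$, $L>0$ and $p\ge1$. There is a constant $C=C(\beta,b,L,p)$ such that, for all $a>-1$ and all $E$ with $\Omega\ge C$, the two systems can be coupled so that
\[
\Bigl\|\sup_{\tau\le b}\Bigl|\int_0^\tau(\tilde G-R)\Bigr|+\sup_{\tau\le b,\,|z|\le L}|T_{\tilde G}(\tau,z)-T_R(\tau,z)|\Bigr\|_p\le C\Bigl(\frac1\Omega+\frac{|a|}{\sqrt{E\Omega}}\Bigr).
\]
For fixed $a$ this is of order $E^{-1/2}$, and no coupling gives a smaller order.
\end{theorem}

On the real line, write each Weyl--Titchmarsh function as $m(z)=-\cot(\psi_z/2)$ with $\psi$ continuous and increasing. The phase $\psi$ is defined up to a multiple of $2\pi$, and $\lfloor\psi/2\pi\rfloor$ is the eigenvalue counting function. Set
\[
d_L(\psi,\psi')=\int_{-L}^L\Bigl(|\psi_z-\psi'_z|+\Bigl|\Bigl\lfloor\frac{\psi_z}{2\pi}\Bigr\rfloor-\Bigl\lfloor\frac{\psi'_z}{2\pi}\Bigr\rfloor\Bigr|\Bigr)\frac{\mathrm dz}{1+z^2}.
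\]
Let $\mathcal W_L(a,E)$ be the infimum of $\E[1\wedge d_L]$ over all couplings of $m_G$ and $m_R$ and all choices of their phases.

\begin{theorem}\label{T2}
Let $L>0$, and let $0<\gamma<1/3$ satisfy $\gamma\le2/\beta$. There are $c,C>0$, independent of $a>-1$ and $E$, such that for $\Omega\ge C$,
\[
\mathcal W_L(a,E)\le C\Omega^{-\gamma},\qquad\text{and}\qquad\mathcal W_L(a,E)\ge c\,\Omega^{-2/\beta}\ \text{ if }\beta>2 .
\]
Along any sequence $(a_n,E_n)$ with $\Omega\to\infty$, the Weyl--Titchmarsh functions, spectral measures and eigenvalue point processes of $\G_{a_n,E_n}$ converge in law to those of the sine operator. If $\Omega\not\to\infty$, there are no $\delta_n>0$ for which the spectrum of $(\G_{a_n}-E_n)/\delta_n$ converges in law to $\sine$.
\end{theorem}

In particular, the rate is exactly $\Omega^{-2/\beta}$, uniformly in $a$, when $\beta>6$. For fixed $a$ we find the exponent for every $\beta$, and in total variation. We state this in the normalization of \cite{P}. The operator is $\frac2{\sqrt E}(\G_a-E)$ and its Weyl--Titchmarsh function is $m_E=f'(0)/(\sqrt Ef(0))$. Restrict its spectral measure and that of the sine operator to $[-L,L]$, and let $\Delta_L(E)$ be the total variation distance between the two laws.

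\begin{theorem}\label{T3}
Fix $a>-1$ and $L,\eps>0$. There are $c,C>0$ such that for all large $E$,
\begin{align*}
cE^{-1/\beta}&\le\Delta_L(E)\le CE^{-1/\beta}&&\text{if }\beta>2,\\
cE^{-1/2}&\le\Delta_L(E)\le CE^{-1/2+\eps}&&\text{if }\beta\le2 .
\end{align*}
The upper bounds, and the lower bound for $\beta>2$, also hold for the eigenvalue point processes. Under a suitable coupling, the upper bounds also hold for the expected supremum of the chordal distance between $m_E$ and $m_R$ on any fixed compact subset of the upper half-plane.
\end{theorem}

One ingredient is the following statement. It is Conjecture~3.1 of Painchaud's thesis, as reported in \cite{P}.

\begin{theorem}\label{T4}
The spectral measure of $\G_a$, associated with $f'(0)/f(0)$, is $\sum_j\lambda_j\gamma_j\delta_{\lambda_j}$. The $\gamma_j$ are independent gamma variables with shape $\beta/2$ and mean $1$, independent of the eigenvalues.
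\end{theorem}

\paragraph{Related work on transitions in $\beta$-ensembles.}
Holcomb \cite{H} proved the point process transition for fixed $a>0$. The canonical system approach originates in the soft edge result of Painchaud and Paquette \cite{PP}. Its hard edge version \cite{P} couples the driving noises, with an error of about $E^{-1/6}$. Dumaz, Li and Valk\'o \cite{DLV} proved the operator level hard to soft transition. We use its consequence that, for each $j$,
\begin{equation}\label{hardsoft}
(a/2)^{-4/3}(\lambda_j-a^2/4)\ \text{ converges in law to the $j$th Airy eigenvalue as }a\to\infty .
\end{equation}
Theorem~\ref{T2} thus covers all energies beyond this Airy window.

The rate $\Omega^{-2/\beta}$ is caused by an oscillation of the density. Such oscillations were computed for even $\beta$ by Desrosiers and Forrester \cite{DF}; see Assiotis \cite{A} for their counterpart in the $\sine$ pair correlation.

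Several of our tools are borrowed. Absorbing L\'evy areas into rotations of the noise is an idea of Cruzeiro, Malliavin and Thalmaier \cite{CMT}. The phase description of $\sine$ is due to Killip and Stoiciu \cite{KS}. The proof of Theorem~\ref{T4} combines the approximation in \cite{RR} with the passage from Dirichlet to gamma weights used for the sine operator in \cite{VVP}.

\paragraph{Remarks on optimality.}
We do not remove the factor $E^\eps$ for $\beta\le2$. The lower bound in that range comes from the linear rescaling of the spectrum, so a nonlinear rescaling might converge faster. We also do not claim that the restriction $\gamma<1/3$ in Theorem~\ref{T2} is necessary.

\paragraph{Organization of the paper.}
Section~\ref{S2} proves Theorem~\ref{T4} and sets up the phase equations. Section~\ref{S3} couples them over a bounded interval of logarithmic time and proves Theorem~\ref{T1}. Section~\ref{S4} combines the intervals by a Lindeberg replacement. The upper bounds in Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{S5}, and the lower bounds in Section~\ref{S6}.

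\section{The Bessel system and the setup for the comparison}\label{S2}

\subsection{The Neumann solution and the spectral weights}

After conjugation by $\sqrt{w_a}$, the inverse of $\G_a$ is $\mathsf K\mathsf K^*$, where $\mathsf K(t,u)=\sqrt{w_a(t)/p_a(u)}\,\mathbf 1_{u<t}$. Hence
\begin{equation}\label{trace}
\tr\G_a^{-1}=\iint_{0<u<t}\exp\Bigl(-u-(a+1)(t-u)-\tfrac2{\sqrt\beta}(B(t)-B(u))\Bigr)\dd u\dd t .
\end{equation}
Splitting the integral into unit squares shows that it has a finite moment of some small positive order. The Volterra equation $f(t)=1-\lambda\int_t^\infty p_a(u)^{-1}\int_u^\infty w_af$ therefore has a solution that is entire in $\lambda$. From now on $f$ denotes this Neumann solution. Since $f=f(0)+\lambda\G_a^{-1}f$ and $f'(0)=\lambda\int w_af$,
\[
\mathfrak s(\lambda):=\frac{f'(0)}{\lambda f(0)}=\bigl\langle\sqrt{w_a},(1-\lambda\mathsf K\mathsf K^*)^{-1}\sqrt{w_a}\bigr\rangle=\sum_j\frac{\gamma_j}{\lambda_j-\lambda}
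\]
for some $\gamma_j>0$.

\begin{proposition}\label{Laguerre}
Theorem~\ref{T4} holds. Moreover:
\begin{enumerate}
\item The zeros of $\mathfrak s$ have the law of the spectrum of $\G_{a+1}$.
\item Let $I\subset(0,\infty)$ be a compact interval whose endpoints are a.s.\ not eigenvalues. Given the eigenvalues outside $I$ and the number inside, those inside have density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_i\Bigl(x_i^{\beta(a+1)/2-1}\prod_{\lambda_k\notin I}|1-x_i/\lambda_k|^\beta\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathsf L_n$ be lower bidiagonal with independent entries $x_j=\chi_{\beta(n-j+1+a)}/\sqrt\beta$ on the diagonal and $-y_j=-\chi_{\beta(n-j)}/\sqrt\beta$ below it. By \cite{DE}, the eigenvalues of $\mathsf L_n\mathsf L_n^{\mathsf T}$ form the Laguerre ensemble with weight $x^{\beta(a+1)/2-1}e^{-\beta x/2}$. The spectral weights at $e_1$ are Dirichlet$(\beta/2,\dots,\beta/2)$, independently of the eigenvalues.

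Take consecutive intervals $I_j$ of length $1/(n-j+1)$ starting at $0$, and identify $e_j$ with the normalized indicator of $I_j$. Put $P_j=\prod_{i<j}y_i/x_i$. Then $\mathsf L_n^{-1}e_1$ and $n^{-1/2}\mathsf L_n^{-1}$ become
\[
v_n(t)=\frac{P_j\sqrt{n-j+1}}{x_j},\qquad\mathsf K_n(t,u)=\frac{v_n(t)}{P_k}\sqrt{\frac{n-k+1}n}\,\mathbf 1_{k\le j}\qquad(t\in I_j,\ u\in I_k).
\]
The sum of independent variables $\log P_j$ has mean $-(a+1)t/2+O(1)$ and variance $t/\beta+O(1)$, and the errors vanish on compact sets as $n\to\infty$. By the functional central limit theorem, $(v_n,\mathsf K_n)\to(\sqrt{w_a},\mathsf K)$ in law, locally in $L^2$.

Apply Kolmogorov's inequality on dyadic ranges of $t$, and the lower tail bound for $\chi$ variables. With probability arbitrarily close to one, uniformly in $n$, we get $|\log P_j+(a+1)t/2|\le C(1+t^{3/4})$ and $\sqrt{n-j+1}\le Cx_j$ for all $j$. On this event $v_n$ and $\mathsf K_n$ are bounded by $C'e^{-ct}$. So the convergence holds in $L^2$ globally, and by Skorokhod's theorem we may take it to be almost sure.

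Now $\mathsf K_n\mathsf K_n^*\to\mathsf K\mathsf K^*$ in trace norm, and the limit has simple spectrum. Thus the poles, residues and zeros of
\[
\mathfrak s_n(\lambda)=\langle e_1,(\mathsf L_n\mathsf L_n^{\mathsf T}-\lambda/n)^{-1}e_1\rangle=\langle v_n,(1-\lambda\mathsf K_n\mathsf K_n^*)^{-1}v_n\rangle
\]
converge to those of $\mathfrak s$. The masses at the poles are $n$ times the Dirichlet weights, which proves Theorem~\ref{T4}. By the Dixon--Anderson integral \cite[Chapter~4]{F}, the zeros of $\mathfrak s_n(n\,\cdot)$ form the Laguerre ensemble of size $n-1$ and parameter $a+1$. This proves \textit{i}).

The poles of $\mathfrak s_n$ satisfy \textit{ii}) with the additional factor $\prod_ie^{-\beta x_i/2n}$. Their reciprocals converge in $\ell^1$, so the conditional densities converge uniformly. This proves \textit{ii}).
\end{proof}

\subsection{Polar coordinates}

In the reversed time $s=-t$, the ratio $y=-f'/f$ satisfies
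\[
\mathrm dy=-(y^2+ay+\lambda e^s)\dd s-\tfrac2{\sqrt\beta}\,y\circ\mathrm d\check B,\qquad\check B(s)=-B(-s),
\]
and is adapted to the increments of $\check B$. We define a time $r$, a spectral parameter $\mu$ and a phase $\psi_\mu(r)$ in two ways:
\begin{align*}
\text{(I)}\quad&\lambda=E+\frac{\mu E}{2\kappa},&&\kappa^2e^{2r}=Ee^s-\frac{a^2}4,&&y+\frac a2=\kappa e^r\cot\frac\psi2;\\
\text{(II)}\quad&\sqrt\lambda=\sqrt E+\frac\mu4,&&r=\frac s2,&&y=\sqrt\lambda\,e^r\cot\frac\psi2 .
\end{align*}
The second choice corresponds to the Dirac form of $\G_a$ in \cite{VV}. The branch is chosen so that $\lfloor\psi/2\pi\rfloor$ counts the zeros of $f$ in $[t,\infty)$. By Sturm's theorem, at $r=0$ it counts the eigenvalues up to $\lambda$.

In (I) we have $m_G(z)=-\cot(\psi_z(0)/2)$. In (II) we have $-\cot(\psi_\mu(0)/2)=k\,\mathfrak s(k^2)$ with $k=\sqrt\lambda$, which is a Herglotz function of $k$. In both cases $\psi_\mu(r)$ is continuous and increasing in $\mu$.

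The chain rule gives, with $\sigma=\sqrt{8/\beta}$ and a standard Brownian motion $W$,
\begin{equation}\label{SDE}
\mathrm d\psi=(\omega+\mu e^r)\dd r+(A\sin\psi-\iota\mu e^r\cos\psi)\dd r+\sigma\bigl(\sin(\psi+\phi)-\sin\phi\bigr)\circ\mathrm dW .
\end{equation}
The coefficients, and the range $|\mu|\le\Lambda$ that we use, are
\begin{align*}
\text{(I)}\quad&A=\iota=1,&&\phi=\arctan\frac a{2\kappa e^r},&&\omega=4\kappa e^r\cos^2\phi,&&\Lambda=L;\\
\text{(II)}\quad&A=2a+1,\ \iota=0,&&\phi=0,&&\omega=4\sqrt E\,e^r,&&\Lambda=2\sqrt E .
\end{align*}
For (I) we used $\mathrm ds=2\cos^2\phi\dd r$. In (I), $\omega(0)=\Omega$. In (II) we also write $\Omega$ for $\omega(0)=4\sqrt E$, which differs from \eqref{Omega} by $O(E^{-1/2})$. \emph{Constants never depend on $E$, and they may depend on $a$ only in (II).}

In both cases $|\phi'|\le1$ and
\begin{equation}\label{variance}
(\log\omega)'=1+2\sin^2\phi\in[1,3],\qquad\frac1{2\pi}\int_0^{2\pi}\sigma^2\bigl(\sin(\psi+\phi)-\sin\phi\bigr)^2\dd\psi=\frac4\beta(\log\omega)' .
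\end{equation}
The second identity is the origin of the exponent $2/\beta$. Put $\omega_k=\omega(-k)$. Fix a large constant $\omega_*$ and let $K$ be the largest integer with $\omega_K\ge\omega_*$. We take $\Omega$ large enough that $K\ge2$.

We may let $B$ be two-sided, so that $r>0$ is allowed. The joint law of $y$ and the number of zeros depends on $(\lambda,s)$ only through $\lambda e^s$. Consequently
\begin{equation}\label{scaling}
\psi_\mu(r)\overset{\rm law}=\psi_0(r')+\delta,\qquad r'=r+\frac1{1+\iota}\log\Bigl(1+\frac{(1+\iota)\mu e^r}{\omega(r)}\Bigr),\qquad|\delta|\le\iota|r'-r| .
\end{equation}
The term $\delta$ accounts for replacing $\kappa e^r$ by $\kappa e^{r'}$ in (I). It does not alter $\lfloor\psi/2\pi\rfloor$.

\begin{lemma}\label{initial}
For $|\mu|\le\Lambda$ we have $\E|\psi_\mu(-K)-\psi_0(-K)|\le C|\mu|e^{-K}$. In (II), for all $r\le0$ and $\mu>-\Omega$,
\[
\|\psi_\mu(r)-(\Omega+\mu)e^r\|_p\le C_p\log\bigl(2+(\Omega+\mu)e^r\bigr).
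\]
\end{lemma}

\begin{proof}
Take $r=-K$ in \eqref{scaling}. For every $n$,
\[
\E[\psi_\mu(r)\wedge n-\psi_0(r)\wedge n]=\E[(\psi_0(r')+\delta)\wedge n-\psi_0(r)\wedge n].
\]
The difference on the left has the sign of $\mu$. Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right. By \eqref{SDE} the limit has modulus at most $C\omega_K|r'-r|\le C|\mu|e^{-K}$.

For the second claim we may take $\mu=0$, by \eqref{scaling}. Let $N(r)=\lfloor\psi_0(r)/2\pi\rfloor$. By \eqref{trace},
\[
\PP(N(r)\ge1)\le\PP\bigl(\tr\G_a^{-1}\ge16/\omega(r)^2\bigr)\le C\omega(r)^c .
\]
Where $\omega\le1$, the increments of $N$ over unit intervals have bounded moments of all orders, by \eqref{SDE}. By Cauchy--Schwarz their $L^p$ norms are summable. This proves the claim for $\omega\le1$. For larger $\omega$, integrate \eqref{SDE} from the time at which $\omega=1$.
\end{proof}

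\subsection{Matrix form and the sine phase}

The limiting phase equation is
\begin{equation}\label{sineSDE}
\mathrm d\xi=\mu e^r\dd r+\tfrac\sigma{\sqrt2}\Im(e^{i\xi}\dd Z).
\end{equation}
Both phase equations are projections of linear ones. Put
\[
D=\frac i2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X(\zeta)=-\frac12\begin{pmatrix}0&\bar\zeta\\\zeta&0\end{pmatrix}.
\]
If $Y'=(\alpha D+X(\zeta))Y$ and $e^{i\psi}=Y_1/Y_2$, then $\psi'=\alpha+\Im(\zeta e^{i\psi})$. For real $\vartheta$,
\begin{equation}\label{algebra}
e^{\vartheta D}X(\zeta)e^{-\vartheta D}=X(e^{-i\vartheta}\zeta),\qquad X(\zeta)X(\zeta')=\tfrac14\Re(\bar\zeta\zeta')I_2+\tfrac12\Im(\bar\zeta\zeta')D .
\end{equation}
Given $r_1\le0$, let $M_t(\mu)$ and $S_t(\mu)$ be the propagators from time $r_1-t$ to time $r_1$ of the linear Stratonovich equations associated with \eqref{SDE} and \eqref{sineSDE}. They are entire in $\mu$ and have determinant one.

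Take $r_1=0$, coordinates (I) and $\tau=1-e^{-t}$. Up to conjugation by the Cayley transform,
\begin{equation}\label{transfer}
T_{\tilde G}(\tau,z)^{-1}=M_t(z)M_t(0)^{-1},\qquad T_R(\tau,z)^{-1}=S_t(z)S_t(0)^{-1}.
\end{equation}
The first identity restates the variation of constants. For the second, the image of the centre of the disk under $S_t(0)$ is a hyperbolic Brownian motion of variance $4/\beta$, which we take as $\mathcal B$. The generator $S_t(0)DS_t(0)^{-1}$ of rotations about this point corresponds to $-JR$, so both sides solve the same equation.

\begin{lemma}\label{sinephase}
There is a solution $\xi_\mu(r)=\xi_0(r)+\alpha_\mu(r)$ of \eqref{sineSDE} on $(-\infty,0]$, continuous and increasing in $\mu$, such that $-\cot(\xi_\cdot(0)/2)$ has the law of $m_R$. For each $r$, $\xi_0(r)$ is uniform modulo $2\pi$ and independent of $\alpha_\cdot(r)$, and
\[
\E|\alpha_\mu(r)|=|\mu|e^r,\qquad\|\alpha_\mu(r)-\mu e^r\|_p\le C_p\log(2+|\mu|e^r).
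\]
\end{lemma}

\begin{proof}
We recall the construction of \cite{KS}. Start all phases at time $-t$ from one uniform angle. Rotation invariance of $Z$ gives the uniformity and the independence. The relative phase solves
\[
\mathrm d\alpha=\mu e^r\dd r+\tfrac2{\sqrt\beta}\Im\bigl((e^{i\alpha}-1)\dd Z'\bigr)
\]
for a complex Brownian motion $Z'$. With $Z'$ fixed, it has the sign of $\mu$, is monotone in $t$, and has mean $\mu(e^r-e^{-t})$. It therefore converges in $L^1$ as $t\to\infty$. The increment of $\alpha_\mu-\mu e^r$ over $[r-1,r]$ has bounded moments of all orders, and $L^1$ norm $O(|\mu|e^r)$. Interpolating and summing gives the $L^p$ bound.

The image of the uniform angle under $S_t(0)$ is distributed by harmonic measure from $\mathcal B(t)$, as is $\mathcal B(\infty)$. By \eqref{transfer}, the approximation started at $-t$ thus gives, in law, the Weyl--Titchmarsh function of $R$ on $[0,1-e^{-t}]$ with right boundary point $\mathcal B(\infty)$. This converges to $m_R$ in both the limit point and limit circle cases.

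It follows that $\xi_\cdot(0)$ can jump only by multiples of $2\pi$. The mean number of multiples of $2\pi$ that it crosses on an interval $I$ is $|I|/2\pi$, which is already the mean number of poles of $m_R$. So there are no jumps. Other values of $r$ follow by scaling.
\end{proof}

\section{Coupling and mixing of the phases}\label{S3}

\subsection{A coupling up to a rotation}

\begin{lemma}\label{coupling}
Fix $T_0,L_0,p$, and suppose $\omega(r_1-T_0)\ge\omega_*$. Put
\[
x=e^{r_1},\qquad h=1/\omega(r_1),\qquad\eps=h+\sqrt h\,|\sin\phi(r_1)| .
\]
There are a coupling of $M$ and $S$, a partition $(t_j)$ of $[0,T_0]$ of mesh $O(h)$, and a continuous real process $\Theta$, none depending on $\mu$, such that $Q_t(\mu)=S_t(\mu)^{-1}M_t(\mu)e^{-\Theta_tD}$ satisfies
\[
\bigl\|\max_j|Q_{t_j}(\mu)-I_2|\bigr\|_p\le C\eps(1+|\mu|x)
\]
for all complex $\mu$ with $|\Im\mu|x\le L_0$ and $\iota|\mu|x\le L_0$.
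\end{lemma}

\begin{proof}
Write $\eps'=\eps(1+|\mu|x)$ and $\check W_t=W_{r_1}-W_{r_1-t}$. All coefficients below are evaluated at $r=r_1-t$. Put
\[
\vartheta_t=\int_0^t(\omega\dd u-\sigma\sin\phi\dd\check W),\qquad\varrho_t=\mu x(1-e^{-t}),\qquad\zeta_t=e^{i(\phi-\vartheta_t)},\qquad X_t=e^{\varrho_tD}Xe^{-\varrho_tD}.
\]
By \eqref{algebra} and It\^o's formula, $\hat M=Me^{-(\vartheta+\varrho)D}$ and $\hat S=Se^{-\varrho D}$ solve
\begin{align*}
\mathrm d\hat M&=\hat M\bigl[\sigma X_t(\zeta_t)\dd\check W+\tfrac{\sigma^2}8\dd t+Y_t(\zeta_t)\dd t\bigr],\\
\mathrm d\hat S&=\hat S\bigl[\sigma X_t(\mathrm d\check Z/\sqrt2)+\tfrac{\sigma^2}8\dd t\bigr].
\end{align*}
Here $\check Z$ is the complex Brownian motion to be constructed. The map $Y_t$ collects the second drift term of \eqref{SDE} and the covariation of $\zeta$ with $\check W$. Both $X_t$ and $Y_t$ are deterministic real-linear maps of $\zeta$. They are bounded, and Lipschitz in $t$ with constant $C(1+|\mu|x)$. The suprema of $\hat M$, $\hat S$ and their inverses have bounded moments, so we may assume $\eps'\le1$.

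\emph{One step.} Divide $[0,T_0]$ into $\lceil\int\omega/2\pi\rceil$ steps carrying equal integrals of $\omega$. Each integral is $2\pi+O(h)$, and each length $\ell_j=t_{j+1}-t_j$ is comparable to $h$. The estimates on step $j$ are conditional on the past. Put
\[
\zeta^\circ_t=\zeta_{t_j}e^{-2\pi i(t-t_j)/\ell_j},\qquad U_t=\int_{t_j}^t\zeta^\circ\dd\check W,\qquad\Delta_j=U_{t_{j+1}} .
\]
Then $\|\zeta_t-\zeta_t^\circ\|_p\le C\eps$. The integrals of $\zeta^\circ$ and $(\zeta^\circ)^2$ over the step vanish. Hence $\sqrt2\Delta_j$ has exactly the law of a complex Brownian increment. Add an independent bridge to obtain a complex Brownian motion $Z^j$ on the step with this increment.

Let $\mathcal A_j=\frac12\int\Im(\bar U\dd U)$, and let $\mathcal A'_j$ be the same area for $Z^j/\sqrt2$. Let $\hat M^j$ and $\hat S^j$ be the propagators over the step, the second driven by $Z^j$. Iterating the integral equation twice and using \eqref{algebra} gives
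\begin{equation}\label{onestep}
\hat M^j=I_2+\sigma X_{t_j}(\Delta_j)+\tfrac{\sigma^2}8|\Delta_j|^2I_2+\sigma^2\mathcal A_jD+\mathcal R_j,\qquad\|\mathcal R_j\|_p\le C\eps'\sqrt h,\quad|\E\mathcal R_j|\le C\eps'h .
\end{equation}
To check the bounds, freeze $X_t,Y_t$ at $t_j$ and replace $\zeta$ by $\zeta^\circ$. This costs $O(\eps'\sqrt h)$ in stochastic integrals and $O(\eps'h)$ in ordinary ones, and the frozen $Y$ term integrates to zero. The omitted iterated integrals are $O(h^{3/2})$. For the mean, take expectations in the integral equation and freeze in the same way. The expected propagator is $I_2+O(h)$ throughout the step, so $\E\hat M^j=(1+\sigma^2\ell_j/8)I_2+O(\eps'h)$, as required.

The same expansion holds for $\hat S^j$, with $\mathcal A_j'$ in place of $\mathcal A_j$. Put $\theta_j=\sigma^2(\mathcal A_j-\mathcal A_j')$, which is $O(h)$ in $L^p$. Then
\[
\hat M^je^{-\theta_jD}=\hat S^j+\mathcal E_j ,
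\]
where $\mathcal E_j$ satisfies the two bounds in \eqref{onestep}. Indeed, the only new term of order $h^{3/2}$ is $-\sigma\theta_jX_{t_j}(\Delta_j)D$. It is odd under a change of sign of the noise and the bridge, so it has mean zero.

\emph{Multiplying the steps.} Let $\Sigma_{t_j}=\sum_{i<j}\theta_i$, interpolated linearly, and set $\Theta=\vartheta+\Sigma$. Define $\check Z$ by concatenating the paths $e^{-i\Sigma_{t_j}}Z^j$. Each rotation is determined by the past, so $\check Z$ is a complex Brownian motion. Let a tilde denote conjugation by $e^{\Sigma_{t_j}D}$. By \eqref{algebra}, $\mathcal D_j=\hat M_{t_j}e^{-\Sigma_{t_j}D}-\hat S_{t_j}$ satisfies
\[
\mathcal D_{j+1}=\mathcal D_j\tilde S^j+\hat M_{t_j}e^{-\Sigma_{t_j}D}\tilde{\mathcal E}_j .
\]
Here $\tilde S^j-I_2$ has conditional size $O(\sqrt h)$ and conditional mean $O(h)$. There are $O(1/h)$ steps. For $p\ge2$, Burkholder's inequality gives
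\[
\E\max_{i\le j}|\mathcal D_i|^p\le C\eps'^p+Ch\sum_{i<j}\E|\mathcal D_i|^p .
\]
The inequalities of Gronwall and H\"older complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply the lemma in (I) with $r_1=0$ and $T_0=-\log(1-b)$. Note that $|\sin\phi(0)|=|a|/2\sqrt E$. The rotation cancels in \eqref{transfer}, so the transfer matrices are $O(\eps)$ apart at the times $t_j$. Cauchy's formula makes this uniform in $|z|\le L$. Next,
\[
\partial_t\bigl[M_t(z)M_t(0)^{-1}\bigr]=ze^{-t}M_t(z)\bigl(D+X(-i)\bigr)M_t(0)^{-1},
\]
and the same holds for $S$ without $X(-i)$. The suprema of these derivatives have bounded moments, so intermediate times add an error $O(h)$. The bound on the coefficient matrices follows from $\partial_zT_H(\tau,0)=J\int_0^\tau H$.

For the last assertion, take $t\le\pi/\Omega$. The coefficients of $z$ in the two derivatives are then $D+X(-ie^{-i\Omega t})+o(1)$ and $D+o(1)$, uniformly in probability. Under any coupling, their integrals over $[0,\pi/\Omega]$ differ by at least $c/\Omega$ with probability tending to one.
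\end{proof}

For real $\mu$ and $0\le k<K$, let $\Phi_\mu,\Psi_\mu\colon\mathbb R\to\mathbb R$ be the flows of \eqref{SDE} and \eqref{sineSDE} across the block $[-k-1,-k]$. They are increasing and commute with translation by $2\pi$. Let $\eps_k$ be the value of $\eps$ at $r_1=-k$.

\begin{corollary}\label{circle}
For $|\mu|\le\Lambda$ we have $\Phi_\mu(\cdot)=\Psi_\mu(g_\mu(\cdot+\Theta_1))$, where
\[
\bigl\|\sup|g_0'-1|+\sup|(g_0^{-1})'-1|\bigr\|_p\le C_p\eps_k,\qquad\bigl\|\sup|g_\mu-g_0|\bigr\|_p\le C_p\min(1,\eps_k|\mu|e^{-k}).
\]
\end{corollary}

\begin{proof}
The map $g_\mu$ lifts the M\"obius map of $Q_1(\mu)$, which gives the first bound. For $|\mu|x\le1$, Cauchy's formula gives $\|\partial_\mu Q_1\|_p\le C\eps x$. Integrating in $\mu$ gives the second bound in this range.

For $|\mu|x>1$ it suffices to show that $\|\sup|g_\mu-\mathrm{id}|\|_p\le C\min(1,\eps')$. The bound by $C$ holds because $\Sigma_1$ has bounded moments and the phase equations have bounded coefficients once the rotations are removed. For $\eps'\le1$ we must identify the correct lift. Adding the oscillations within steps to the lemma gives
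\[
\bigl\|\sup_{t\le1}|Q_t-I_2|\bigr\|_p\le C_p(\eps'+h^{1/4})\quad\text{for every }p .
\]
Outside an event of probability $O(\eps'^{2p})$, the whole path $Q_t$ therefore stays in a small neighbourhood of $I_2$. Then $g_\mu$ is the lift close to the identity, and $\sup|g_\mu-\mathrm{id}|\le C|Q_1-I_2|$. Cauchy--Schwarz handles the exceptional event.
\end{proof}

\subsection{Averaging and mixing of a single phase}

Write $\osc g=\sup g-\inf g$, and let $P_kg(t)=\E g(\Phi_0(t))$ be the transition operator of the block $[-k-1,-k]$.

\begin{lemma}\label{mixing}
\leavevmode
\begin{enumerate}
\item Let $\mu=0$, and let $[r_0,r_1]\subset[-K,0]$ have bounded length. Put $V=\frac4\beta\log(\omega(r_1)/\omega(r_0))$. The solution of \eqref{SDE} started from $t$ at time $r_0$ can be coupled at time $r_1$ with $t+\int\omega+\mathcal N(0,V)$, with $L^2$ error $O(\omega(r_1)^{-1/2})$. The uniform law on the circle is moved by $O(1/\omega(r_1))$ in total variation.
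\item For $0<\theta<1$, $|\mu|\le\Lambda$ and bounded measurable $g$,
\[
|\E g(\Phi_\mu(t))-\E g(\Phi_\mu(t'))|\le C_\theta|t-t'|^\theta\osc g .
\]
\item For $2\pi$-periodic $g$ and $0\le j<k\le K$, we have $\osc(P_{k-1}\cdots P_jg)\le C(\omega_k/\omega_j)^{2/\beta}\osc g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In It\^o form, \eqref{SDE} reads $\mathrm d\psi=(\omega_\mu+b)\dd r+\varsigma\dd W$, with $\omega_\mu=\omega+\mu e^r$ comparable to $\omega$. Here $b$ and $\varsigma$ are trigonometric polynomials in $\psi$ whose coefficients are bounded together with their $r$-derivatives, and $b$ has mean zero. Let $u$ be any such polynomial of mean zero. It\^o's formula, applied to its primitive divided by $\omega_\mu$, gives
\begin{equation}\label{averaging}
\int_{r_0}^{r_1}u\dd r=O(1/\omega)-\int_{r_0}^{r_1}\frac{u\varsigma}{\omega_\mu}\dd W,
\end{equation}
with a deterministic bound on the first term. Put $\mathcal Q=\int\varsigma^2\dd r$. By \eqref{variance} and \eqref{averaging}, $\mathcal Q=V+O(1/\omega)+N$, where $N$ is a martingale term with bracket at most $C\mathcal Q/\omega^2$.

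\textit{i}) By \eqref{averaging}, $\|\int b\dd r\|_2\le C/\omega$. By the Dambis--Dubins--Schwarz theorem, $\int\varsigma\dd W=\mathsf B(\mathcal Q)$ for a Brownian motion $\mathsf B$, and $\E|\mathsf B(\mathcal Q)-\mathsf B(V)|^2=\E|\mathcal Q-V|\le C/\omega$. For the second claim, let $\rho$ be the mean-zero solution of $\partial_\psi\rho=-\partial_\psi b+\frac12\partial_\psi^2\varsigma^2$. Then $1+\rho/\omega$ solves the forward equation up to a uniform error $O(1/\omega)$, and Duhamel's formula applies.

\textit{ii}) On a block, $V\ge4/\beta$. As $\omega_*$ is large, the exponential martingale inequality gives, for small $x$,
\[
\PP(\mathcal Q\le x)\le\PP\bigl(|N|\ge1/\beta,\ \langle N\rangle\le Cx\bigr)\le2e^{-c/x}.
\]
Run two solutions from $t$ and $t'$ with independent noises. Since $b$ is Lipschitz, their difference becomes a martingale after multiplication by an integrating factor bounded above and below. Its final bracket is at least $c\mathcal Q$. So the solutions fail to meet with probability at most $2e^{-c/x}+C|t-t'|/\sqrt x$. Take $x=|t-t'|^{2-2\theta}$ and use the coupling inequality.

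\textit{iii}) Let $\bar P_i$ be the Gaussian transition operator from \textit{i}). The Fourier series of the heat kernel on the circle shows that \textit{iii}) holds for the $\bar P_i$. Put $g_j=g$ and $g_{i+1}=P_ig_i$. By \textit{i}), and \textit{ii}) with $\theta=1/2$,
\[
\sup|(P_i-\bar P_i)g_i|\le C\omega_i^{-1/4}\osc g_{i-1}\qquad(i>j).
\]
By Duhamel's formula, $b_k=(\omega_j/\omega_k)^{2/\beta}\osc g_k$ satisfies $b_k\le Cb_j+C\sum_{j<i<k}\omega_i^{-1/4}b_{i-1}$. Since $\sum_{i\le K}\omega_i^{-1/4}\le C$, Gronwall's inequality gives $b_k\le Cb_j$.
\end{proof}

\section{Comparison of the phase functions}\label{S4}

We now work with continuous nondecreasing functions of $\mu\in[-\Lambda,\Lambda]$. On this interval put
\[
\varpi(\mathrm d\mu)=\frac{\mathrm d\mu}{1+\mu^2},\qquad|\psi|_k=\int|\psi_\mu-\psi_0-\mu e^{-k}|\dd\varpi .
\]

\begin{proposition}\label{comparison}
In (I) let $\gamma_*=1/3$ and $q=0$. In (II) let $\gamma_*=1$ and $q\ge0$. Suppose that $0<\gamma\le2/\beta$, $0<\theta<1$ and $\gamma<\theta^2\gamma_*$. If $F(\psi+2\pi)=F(\psi)$ and
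\begin{equation}\label{holder}
|F(\psi)-F(\psi')|\le(1+|\psi|_0+|\psi'|_0)^q\,d_\Lambda(\psi,\psi')^\theta,
\end{equation}
then $|\E F(\psi(0))-\E F(\xi(0))|\le C\Omega^{-\gamma}$, with $C$ independent of $F$.
\end{proposition}

\begin{proof}
Start \eqref{SDE} from a function $\psi$ at time $-k$, and let $u_k(\psi)$ be the expected value of $F$ at time $0$. For real $t$, let $v_k(t)$ be the value of $u_k$ at the function $\mu\mapsto t+\mu e^{-k}$. By \eqref{variance} and the definition of $\eps_k$,
\begin{equation}\label{scales}
e^{-k}\le(\omega_k/\Omega)^{\gamma_*},\qquad\eps_ke^{-k}\le C\Omega^{-\gamma_*},\qquad\sum_{k\le K}\eps_k\omega_k^\gamma\le C,\qquad K\le\log\Omega .
\end{equation}
Here we used $\eps_k\le2\omega_k^{-1/2}$ in (I) and $\eps_k=1/\omega_k$ in (II).

\emph{Step 1: continuity of $u_k$.} Let $1\le k\le K$, and let $\Phi_\mu^k$ be the flow from $-k$ to $0$. The function
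\[
f_{k,\mu}(t)=\E\bigl[\Phi^k_\mu(t)+\lfloor\Phi^k_\mu(t)/2\pi\rfloor\bigr]
\]
is nondecreasing and gains $2\pi+1$ over each period. The same is true for $k=0$. So it is the sum of a fixed linear function and a function of bounded oscillation. Apply Lemma~\ref{mixing}\,\textit{ii}) and Gronwall's inequality to these two parts of $f_{k-1,\mu}$. This gives
\[
|f_{k,\mu}(t)-f_{k,\mu}(t')|\le C(|t-t'|+|t-t'|^\theta).
\]
Run $\psi$ and $\psi'$ with the same noise, and put $\delta=\int|\psi-\psi'|\dd\varpi$. The flow preserves order, so the expected final distance $d_\Lambda$ is at most $C(\delta+\delta^\theta)$. By \eqref{SDE}, the final value of $|\cdot|_0$ has $L^p$ norm at most $|\psi|_k+C_pk$. H\"older's inequality yields
\begin{equation}\label{ucont}
|u_k(\psi)-u_k(\psi')|\le C(k+|\psi|_k+|\psi'|_k)^q(\delta^\theta+\delta^{\theta^2}).
\end{equation}

Consider the following three random functions $\psi$:
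\begin{enumerate}
\item the image of $t+\mu e^{-k-1}$ under the Bessel block $[-k-1,-k]$, for $k<K$;
\item the sine phase $\xi(-k)$;
\item the Bessel phase $\psi(-K)$, for $k=K$.
\end{enumerate}
Each satisfies $\E|\psi|_k\le Cke^{-k}$, and in (II) all moments of $|\psi|_k$ are bounded. For the first this follows from $\|\psi_\mu-\psi_0-\mu e^{-k}\|_p\le C\min(1,|\mu|e^{-k})$, a consequence of Gronwall's inequality. For the other two it follows from Lemmas~\ref{sinephase} and~\ref{initial}. Fix $\gamma'\in(\gamma,\theta^2\gamma_*)$. By \eqref{ucont}, \eqref{scales} and H\"older's inequality, in all three cases and for any random variable $Y$,
\begin{equation}\label{flat}
\E\bigl[|Y|\,|u_k(\psi)-v_k(\psi_0)|\bigr]\le C\|Y\|_{2/(1-\theta)}(\omega_k/\Omega)^{\gamma'} .
\end{equation}

\emph{Step 2: oscillation of $v_k$.} The first case of \eqref{flat} says that $\sup|v_{k+1}-P_kv_k|\le C(\omega_k/\Omega)^{\gamma'}$. Also $\osc v_1\le C$ by \eqref{ucont}. Lemma~\ref{mixing}\,\textit{iii}) and $\gamma\le2/\beta$ now give
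\begin{equation}\label{osc}
\osc v_k\le C\sum_{j\le k}\Bigl(\frac{\omega_k}{\omega_j}\Bigr)^{2/\beta}\Bigl(\frac{\omega_j}\Omega\Bigr)^{\gamma'}\le C\Bigl(\frac{\omega_k}\Omega\Bigr)^\gamma .
\end{equation}
Put $\mathcal I_k=\E u_k(\xi(-k))$, so that $\mathcal I_0=\E F(\xi(0))$. Since $\E F(\psi(0))=\E u_K(\psi(-K))$ and $\omega_K\le C$, the bounds \eqref{flat} and \eqref{osc} give
\begin{equation}\label{start}
|\E F(\psi(0))-\mathcal I_K|\le C\Omega^{-\gamma}.
\end{equation}

\emph{Step 3: replacing one block.} Let $0\le k<K$. Write $\xi(-k-1)=U+\alpha$, independent of the coupled block in Corollary~\ref{circle}. As $U$ is uniform, the rotation $\Theta_1$ has no effect on the law. Thus
\[
\mathcal I_k=\E u_k(\Psi(U+\alpha)),\qquad\mathcal I_{k+1}=\E u_k(\Psi(g(U+\alpha))).
\]
We pass between them through $\mathcal I'=\E u_k(\Psi(g_0(U)+\alpha))$.

Given the block, $g_0(U)$ has density $\mathcal J=(g_0^{-1})'$ with respect to the uniform law. Hence
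\[
\mathcal I'-\mathcal I_k=\E\bigl[(\mathcal J(U)-1)\,u_k(\Psi(U+\alpha))\bigr].
\]
Since $\E\mathcal J(U)=1$, we may subtract $v_k(0)$ from $u_k$. The function $\Psi(U+\alpha)$ has the law of $\xi(-k)$. So \eqref{flat}, \eqref{osc} and the corollary give
\[
|\mathcal I'-\mathcal I_k|\le C\eps_k(\omega_k/\Omega)^\gamma .
\]
For $k=0$ this follows directly from \eqref{holder} and Lemma~\ref{sinephase}.

Next, $|g_\mu(U+\alpha_\mu)-g_0(U)-\alpha_\mu|$ is at most
\[
\delta_\mu=\sup|g_\mu-g_0|+|\alpha_\mu|\sup|g_0'-1|,
\]
which does not depend on $U$. We average over $g_0(U)$, using the identity
\[
\int_0^{2\pi}\bigl(f(t+\delta)-f(t-\delta)\bigr)\dd t=2(2\pi+1)\delta
\]
for the nondecreasing function $f=f_{k,\mu}(\Psi_\mu(\cdot+\alpha_\mu))$. It shows that the two evolutions defining $\mathcal I_{k+1}$ and $\mathcal I'$ end at an expected distance $d_\Lambda$ of at most
\[
C\int\E[\delta_\mu\sup\mathcal J]\dd\varpi\le C\eps_ke^{-k}\int|\mu|\dd\varpi\le C\Omega^{-\gamma_*}\log\Omega .
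\]
Their final values of $|\cdot|_0$ have $L^p$ norms $O(1+k)$. Therefore $|\mathcal I_{k+1}-\mathcal I'|\le C(1+k)^q(\Omega^{-\gamma_*}\log\Omega)^\theta$. Sum both errors over $k$ with \eqref{scales}, and add \eqref{start}.
\end{proof}

\section{Spectral convergence}\label{S5}

\subsection{Weyl--Titchmarsh functions and the range of the transition}

Take $q=0$ in Proposition~\ref{comparison}. By Kantorovich duality on phases modulo $2\pi$, there is a coupling with
\begin{equation}\label{kantorovich}
\E\,d_\Lambda(\psi(0),\xi(0))^\theta\le C\Omega^{-\gamma}.
\end{equation}
The Cayley transform $(m-i)/(m+i)$ is bounded and holomorphic, with boundary values $e^{i\psi}$. By Poisson's formula, on a compact subset of the upper half-plane, the chordal distance between two such functions $m$ is at most
\begin{equation}\label{poisson}
C\bigl(1\wedge d_\Lambda+1/\Lambda\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}, except for the lower bound]
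The upper bound is \eqref{kantorovich} in coordinates (I). Let $\Omega\to\infty$ and then $L\to\infty$ in \eqref{poisson}. This gives compact convergence of the Weyl--Titchmarsh functions, and hence vague convergence of the spectral measures. The counting functions converge locally in $L^1$, so the point processes converge too.

Suppose instead that $\Omega$ is bounded along a subsequence. We claim that the number $N_n$ of eigenvalues below $E_n$ is tight along a further subsequence. If $a_n\to\infty$, then $E_n\le a_n^2/4+Ca_n^{4/3}$, and \eqref{hardsoft} applies. If $a_n$ is bounded, then $E_n\le C$. The poles and zeros of $\mathfrak s$ interlace, so by Proposition~\ref{Laguerre}\,\textit{i}), $N_n$ is stochastically dominated by $1+C\tr\G_{a_n+1}^{-1}$. By \eqref{trace} this is at most $1+C\tr\G_0^{-1}$. The claim follows. Since $\sine$ has infinitely many negative points, no rescaling can converge to it.
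\end{proof}

In coordinates (II) we have $\Lambda=\Omega/2$ and
\begin{equation}\label{zmu}
m_E(z)=-(1+\mu/\Omega)\cot(\psi_\mu(0)/2),\qquad z=\mu+\mu^2/2\Omega .
\end{equation}
On compact subsets of the upper half-plane, the prefactor and the change of variable each cost $O(1/\Omega)$ in chordal distance. So \eqref{kantorovich} and \eqref{poisson} prove the assertion of Theorem~\ref{T3} about $m_E$. We take $\gamma=2/\beta$ if $\beta>2$, and $\gamma$ close to $1$ otherwise.

\subsection{Total variation}

We use the DLR equations of Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM}. Given the points $y$ of $\sine$ outside $[-t,t]$ and the number inside, the inside points have density proportional to
\begin{equation}\label{DLR}
\prod_{i<j}|x_i-x_j|^\beta\prod_ie^{\beta V(x_i)},\qquad V(x)=\lim_{\rho\to\infty}\sum_{t<|y|\le\rho}\ell_x(y),\qquad\ell_x(y)=\log|1-x/y| .
\end{equation}

\begin{proposition}\label{weighted}
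Fix $a$, and let $0<\gamma<1$ satisfy $\gamma\le2/\beta$. Let $F_0$ be a measurable function of the points in $[-L,L]$, bounded in modulus by $(1+N)^2$ when there are $N$ of them. Its expectations for the spectrum of $\frac2{\sqrt E}(\G_a-E)$ and for $\sine$ differ by at most $CE^{-\gamma/2}$, with $C$ independent of $F_0$.
\end{proposition}

\begin{proof}
We work in (II), at first with the eigenvalues expressed in the variable $\mu$. Given a phase function $\psi$, put $n=\lfloor\psi/2\pi\rfloor$. Define a cutoff and a truncated potential by
\[
\upsilon(y)=\min\bigl(1,2(1-|y|/\Lambda)_+\bigr),\qquad V_t(x)=\int_{|y|>t}\upsilon\,\ell_x\dd n .
\]
Let $\Gamma_t^\psi$ be the law \eqref{DLR} of $n(t)-n(-t)$ points in $[-t,t]$ with potential $V_t$. Set
\[
F(\psi)=\int_{L+1}^{L+2}\Gamma_t^\psi(F_0)\dd t .
\]
We repeatedly use that the total variation distance between two probability densities is at most the oscillation of the logarithm of their ratio.

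\emph{Step 1: $F$ satisfies \eqref{holder} with $q=3$, up to a constant.} Let $d=d_\Lambda(\psi,\psi')$ and $N=1+|\psi|_0+|\psi'|_0$. By monotonicity, each configuration has at most $CN$ points in $[-L-3,L+3]$. This settles the case $d\ge1/2$.

For $d<1/2$, discard those $t$ for which $n(t)\ne n'(t)$, or $n(-t)\ne n'(-t)$, or a point of either configuration lies within $d$ of $\pm t$. They form a set of measure at most $CNd$. For the remaining $t$, the numbers of inside points agree, and integration by parts gives
\[
\sup_{|x|<t}|V_t(x)-V'_t(x)|\le C\int_{t+d<|y|<\Lambda}\frac{|n(y)-n'(y)|}{|y|(|y|-t)}\dd y ,
\]
where $V_t'$ is the potential of $\psi'$. The integral of the right side over $t$ is at most $Cd\log(1/d)$. Hence $|F(\psi)-F(\psi')|\le CN^3d\log(1/d)$.

\emph{Step 2: for both processes, $\E F=\E F_0+O(\Omega^{-1}\log\Omega)$.} For $\sine$, write $n(y)=(\xi_0+y)/2\pi+e(y)$. Lemma~\ref{sinephase} gives $\|e(y)\|_p\le C\log(2+|y|)$. Integrate by parts, and use $\ell_x(y)+\ell_x(-y)=O(y^{-2})$ for the linear part. This yields
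\begin{equation}\label{far}
\sup_{|x|<t}|V(x)-V_t(x)|\le\frac C\Lambda+C\int_{|y|>\Lambda/2}\frac{|e(y)|}{y^2}\dd y .
\end{equation}
The right side has $L^p$ norm $O(\Omega^{-1}\log\Omega)$. The number of inside points has bounded moments, so \eqref{DLR} proves the claim for $\sine$.

For the Bessel process, substitute $\lambda=(\Omega+\mu)^2/16$ in Proposition~\ref{Laguerre}\,\textit{ii}), which applies for all but countably many $t$. Each factor $|\lambda_x-\lambda_y|$ becomes a constant times $|x-y|\,|x+y+2\Omega|$. So the conditional density is \eqref{DLR} for the configuration enlarged by all the mirror points $-2\Omega-y$, times a correction. When there are $N$ inside points, the logarithm of the correction has oscillation $O(N^2/\Omega)$.

By Lemma~\ref{initial}, the counting function of the enlarged configuration differs from $(\Omega+y)/2\pi$ by $O(\log(\Omega+|y|))$ in $L^p$. Thus \eqref{far} applies with the same bound. The moments of the number of inside points are again bounded. To see this, apply Proposition~\ref{comparison} to integer powers of $\int_{L+3}^{L+4}(n(t)-n(-t))\dd t$. This proves the claim.

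Steps 1 and 2 and Proposition~\ref{comparison} give the result in the variable $\mu$, for every $L$.

\emph{Step 3: the change of variable \eqref{zmu}.} It remains to compare $\sine$ with its image under $\mu\mapsto\mu+\mu^2/2\Omega$ on the window. Choose a diffeomorphism equal to this map on $[-L-1,L+1]$, equal to the identity outside $[-L-2,L+2]$, and within $O(1/\Omega)$ of the identity in $C^1$. Use \eqref{DLR} with $t=L+3$. The diffeomorphism changes the logarithm of the density of $N$ points by at most
\[
\frac C\Omega\Bigl(N^2+N\sup_{|x|\le L+2}|\partial_xV(x)|\Bigr).
\]
The supremum has all moments, by the integration by parts used for \eqref{far}. So the expectation of $F_0$ changes by $O(1/\Omega)$.
\end{proof}

By Theorem~\ref{T4}, the spectral measure of $m_E$ has mass
\begin{equation}\label{masses}
2\gamma_j\bigl(1+z_j/2\sqrt E\bigr)
\end{equation}
at the eigenvalue $z_j$. The masses for the sine operator are independent copies of $2\gamma_1$, independent of its eigenvalues \cite[Proposition~3]{VVP}. Rescaling a gamma variable by $1+\delta$ moves its law by $O(\delta)$ in total variation. The masses therefore add $O(E^{-1/2})$ to the bound of Proposition~\ref{weighted}. This proves the upper bounds in Theorem~\ref{T3}.

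\section{Oscillation of the counting function and lower bounds}\label{S6}

\begin{proposition}\label{Friedel}
Let $\beta>2$. In coordinates (I), put $c_1=\E e^{i\psi_0(0)}$ and $n(z)=\lfloor\psi_z(0)/2\pi\rfloor$. There is $\mathfrak a>0$, depending only on $\beta$, such that as $\Omega\to\infty$, uniformly in $a>-1$ and $|z|\le L$,
\begin{equation}\label{oscillation}
\Omega^{2/\beta}|c_1|\to\mathfrak a,\qquad\E[n(z)-n(0)]=\frac z{2\pi}+\frac1\pi\Im\bigl(c_1(e^{iz}-1)\bigr)+o(\Omega^{-2/\beta}).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: \eqref{oscillation} holds with some $\mathfrak a(a)\ge0$.} This step applies in both coordinates. Let $\nu_r$ be the law of $\psi_0(r)$ modulo $2\pi$, minus the uniform law. It depends only on $a$ and $\omega(r)$. Telescoping with Lemma~\ref{mixing}\,\textit{i}) and \textit{iii}), and using $\beta>2$,
\begin{equation}\label{nu}
\|\nu_0\|_{\rm TV}\le C\Omega^{-2/\beta}+C\sum_{k<K}\omega_k^{-1}(\omega_k/\Omega)^{2/\beta}\le C\Omega^{-2/\beta}.
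\end{equation}
Apply Lemma~\ref{mixing}\,\textit{i}) to $e^{i\psi}$ and use \eqref{nu}. Over an interval of length at most one, the quantity $\omega(r)^{2/\beta}|\nu_r(e^{i\psi})|$ changes by $O(\omega^{-1/2}+\omega^{2/\beta-1})$. It therefore has a limit $\mathfrak a(a)$, uniformly in $a$ in case (I). For fixed $a$ the two phases $\psi_0(0)$ differ by $O(1/\Omega)$, so the limit is the same in both coordinates.

Let $g(\psi)=\{\psi/2\pi\}-\frac12+\frac1\pi\sin\psi$, where braces denote the fractional part. It has no Fourier modes of order $0$ or $\pm1$. Fix $k$, and let $P$ and $\bar P$ be the true and Gaussian transition operators on $[-k,0]$. Since $g$ has a single discontinuity on the circle, Lemma~\ref{mixing}\,\textit{i}) gives $\sup|Pg-\bar Pg|\to0$. Also $\sup|\bar Pg|\le C(\omega_k/\Omega)^{8/\beta}$. Hence
\[
|\nu_0(g)|\le C\omega_k^{-2/\beta}\bigl((\omega_k/\Omega)^{8/\beta}+o(1)\bigr)+C_k/\Omega .
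\]
Letting $\Omega\to\infty$ and then $k\to\infty$ shows that $\nu_0(g)=o(\Omega^{-2/\beta})$.

Let $r'$ be given by \eqref{scaling} with $r=0$ and $\mu=z$. Then $r'=O(1/\Omega)$ and $\int_0^{r'}\omega=z+O(1/\Omega)$. It\^o's formula gives
\begin{equation}\label{shift}
\E[\psi_0(r')-\psi_0(0)]=z+O(1/\Omega),\qquad\E e^{i\psi_0(r')}=e^{iz}c_1+O(1/\Omega).
\end{equation}
The truncation argument of Lemma~\ref{initial} gives
\begin{equation}\label{floors}
\E[n(z)-n(0)]=\E\bigl[\lfloor\psi_0(r')/2\pi\rfloor-\lfloor\psi_0(0)/2\pi\rfloor\bigr].
\end{equation}
Now substitute $\lfloor\psi/2\pi\rfloor=\psi/2\pi-\frac12+\frac1\pi\sin\psi-g(\psi)$ to obtain \eqref{oscillation}.

\emph{Step 2: $\mathfrak a(a)$ does not depend on $a$.} In (II), the zeros of $\mathfrak s$ are the points where $\psi_\mu(0)\in\pi+2\pi\mathbb Z$. By the argument of Step 1, their counting function satisfies \eqref{oscillation} with $-c_1$ in place of $c_1$. By Proposition~\ref{Laguerre}\,\textit{i}), it has the law of the counting function of $\G_{a+1}$. Comparing amplitudes gives $\mathfrak a(a+1)=\mathfrak a(a)$.

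Next, let $a\to\infty$ in (I) with $\Omega$ fixed. The energy $\lambda$ corresponding to $z$ satisfies
\[
(a/2)^{-4/3}(\lambda-a^2/4)\to(\Omega/4)^{2/3}(1+2z/\Omega).
\]
By \eqref{hardsoft}, for $\Omega$ outside a countable set, $n(z)$ converges in law for $z=0,\pi/2,\pi$. The means $\E[n(z)-n(0)]$ converge as well. Indeed, the difference on the right of \eqref{floors} is bounded in $L^2$, so truncating both counts at a level $M$ changes the mean by at most $C\,\PP(n(z)>M)^{1/2}$.

By \eqref{oscillation}, the two means for $z=\pi/2$ and $z=\pi$ determine $\Omega^{2/\beta}c_1$ up to an error that vanishes as $\Omega\to\infty$, uniformly in $a$. Thus $\mathfrak a(a)$ has a limit as $a\to\infty$. Being periodic, it is constant.

\emph{Step 3: $\mathfrak a(-1/2)>0$.} For $a=-1/2$, equation \eqref{SDE} in (II) is $\mathrm d\psi=\omega\dd r+\sigma\sin\psi\circ\mathrm dW$. Put $c_k(r)=\E e^{ik\psi_0(r)}$. We claim that
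\begin{equation}\label{cone}
|c_k|\le k|c_1|\qquad\text{for odd }k\ge1 .
\end{equation}
Call a density $\rho$ on the circle \emph{one-sided} if $\rho^-=\rho-\rho(\cdot+\pi)$ is nonnegative on some half circle $(t,t+\pi)$. Then $\rho^-$ has the sign of $\sin(\cdot-t)$. For odd $k$ we have $|e^{iky}-e^{iy}|\le(k-1)|\sin y|$. Integrating against $\rho^-(t+y)$ shows that one-sided densities satisfy \eqref{cone}. This is the classical coefficient argument for typically real functions.

Rotations preserve one-sidedness. So does the diffusion $\mathrm d\psi=\sigma\sin\psi\circ\mathrm dW$. Indeed, its semigroup commutes with translation by $\pi$, and one-sidedness means that $\rho^-$ changes sign at most once on $(0,\pi)$. On that interval $\log\tan(\psi/2)$ is a Brownian motion, and Gaussian convolution does not increase the number of sign changes \cite{K}.

By the Volterra equation, $\psi_0$ is the limit of the solutions started from $\pi$ at times $r_0\to-\infty$. The point mass at $\pi$ is a weak limit of one-sided densities. Approximating the equation by alternating rotations and diffusions, we obtain \eqref{cone} in the limit.

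With dots for $r$-derivatives, It\^o's formula gives
\[
\dot c_k=ik\omega c_k+\tfrac1\beta\bigl(k(k+1)c_{k+2}-2k^2c_k+k(k-1)c_{k-2}\bigr).
\]
By \eqref{cone}, $|\dot c_1|\le(\omega+C)|c_1|$. Since $c_1\to-1$ as $r\to-\infty$, it never vanishes. For large $\omega$, put $\tilde c=c_1+ic_3/(\beta\omega)$. The equations for $k=1,3$ and \eqref{cone} give $\tilde c=c_1(1+O(1/\omega))$ and
\[
\frac{\mathrm d\tilde c}{\mathrm dr}=\bigl(i\omega-2/\beta+O(1/\omega)\bigr)\tilde c .
\]
As $1/\omega$ is integrable at $+\infty$, the product $\omega^{2/\beta}|c_1|$ has a positive limit.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T2}]
Let $F(\psi)=\int_{-L}^Le^{i(\psi_z-z)}\dd\varpi$. It satisfies $|F(\psi)-F(\psi')|\le C(1\wedge d_L)$. Its mean is zero for the sine phase. By \eqref{scaling} and \eqref{shift}, its mean for the Bessel phase is $c_1\varpi([-L,L])+O(1/\Omega)$. Proposition~\ref{Friedel} gives the bound.
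\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{T3}]
Let $\beta>2$. For fixed $a$, the scaling of Theorem~\ref{T3} differs from that of (I) by a factor $1+O(1/E)$, which does not affect \eqref{oscillation}. Fix $0<\ell<\min(L,\pi)$. The numbers $e^{\pm i\ell}-1$ are linearly independent over $\mathbb R$. So for one of the intervals $(0,\ell]$ and $(-\ell,0]$, the mean number $N$ of points differs between the two processes by at least $cE^{-1/\beta}$.

Write $N=N\wedge M+(N-M)_+$. Since $(N-M)_+\le(1+N)^2/M$, Proposition~\ref{weighted} shows that the second term contributes at most $CE^{-1/\beta}/M$ to this difference. Choose the constant $M$ large. Then the bounded function $N\wedge M$ shows that the point processes, and hence the spectral measures, are at total variation distance at least $c'E^{-1/\beta}$.

Finally, let $\beta>0$ be arbitrary. Consider the function of a measure that vanishes unless there is exactly one atom in $[L/2,L]$. In that case it equals $1$ or $-1$, according as the mass of this atom is above or below the median of $2\gamma_1$. Its mean is zero for the sine operator. By \eqref{masses}, its mean for the Bessel operator is at least $cE^{-1/2}$ times the probability of exactly one atom. That probability converges to its value for $\sine$. This value is positive for small $L$, since $\sine$ is simple and stationary with positive intensity. As $\Delta_L$ increases with $L$, we conclude that $\Delta_L(E)\ge cE^{-1/2}$.
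\end{proof}

\end{document}
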